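# Complete and Minimal Realizations of Diffusive Quantum Monitorings with Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the detector has no memory, a diffusive monitoring of an open system with $L$ output fields is specified by a constant matrix. Chia and Wiseman conjectured that every such matrix is realized by their block representation, a static optical network followed by homodyne detectors, and checked this for $L=1$. We prove the conjecture for all $L$ and extend it to detectors with memory. Any time-independent linear detector with $m$ internal modes, which may contain amplifiers, squeezers, losses and feedback, can be replaced by the static network, at most $m$ empty cavities, at most $2L$ homodyne detectors and a causal electronic filter. The current statistics are unchanged for every state of the field. Efficient monitorings are parameterized, up to filtering, by one rational matrix $Y(s)=Y(-s)^\top$ of norm at most one. They require exactly $\frac12\deg Y$ cavities and $L+\operatorname{rank}(I-Y^\dagger Y)$ homodyne detectors, and one device attains both numbers. Time-dependent and adaptive Gaussian detectors cannot use fewer modes: with $m$ modes their efficiency is at most $1/(1+\sigma_{m+1})$, where $\sigma_k$ are the Hankel singular values of $Y$.

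## I. Introduction

Homodyne and heterodyne detection are the simplest diffusive monitorings, in which the output of an open quantum system is converted into currents with Gaussian noise [1]. The choice of monitoring determines the conditional state of the system, so it is a design variable in estimation and feedback control. A designer needs to know which monitorings exist and what equipment each one requires.

For detectors without memory, the first question was answered by Wiseman and Diósi [2] and Wiseman and Doherty [3], whose parameterization is known as the U-rep. Chia and Wiseman [4] gave a second one, the M-rep. They addressed the second question with the block representation (B-rep), which consists of beam splitters, phase shifters and $2L$ homodyne detectors. They conjectured that every M-rep has a B-rep, and supported this by counting parameters and analysing $L=1$. The one-mode scheme is also treated in Ref. [5].

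Many detectors do have memory. Kimble *et al.* [6] used cavities to make the homodyne angle depend on frequency. Purdue and Chen [7] showed, for one beam, that $n$ cavities suffice when the tangent of this angle is a rational function of degree $n$ in $\omega^2$. Dioum *et al.* [8] proposed multimode interferometers with memory, and Ding, Loughlin and Sudhir [9] described general frequency-dependent transformations and measurements. Time-nonlocal noise correlations also parameterize general Gaussian unravellings [10].

There is a related literature on synthesis. Quantum network theory realizes a prescribed transfer function [11], and Guo, Mueller and Liu [12] expressed the memory needed for a prescribed Gaussian unitary as a rank across a temporal cut. Those problems fix the outgoing light, so an amplifier must remain an amplifier. We fix only the measurement. To our knowledge, the least number of modes needed for a general multimode monitoring has not been determined, nor has it been shown that active elements cannot lower it.

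Here we settle these questions. Section II defines the detectors, and Sec. III extends the M-rep and U-rep to them. Section IV proves the conjecture of Ref. [4] (Theorem 1). It then gives our main result, that a B-rep with cavities is complete and uses the fewest possible modes (Theorem 2). Section V treats time-dependent and adaptive detectors (Theorems 3 and 4), and Sec. VI concludes. The tools from linear systems theory are collected in the appendices.

## II. Diffusive Monitorings

### A. Monitorings without memory

We set $\hbar=1$. A system with Lindblad operators $\hat{\mathbf c}=(\hat c_1,\dots,\hat c_L)^\top$ and Liouvillian $\mathcal L$ emits a field $\hat{\mathbf b}$, which we call the signal. As in Ref. [4], $\hat{\mathbf c}^\ddagger$ is the column of adjoints. A memoryless monitoring gives

$$d\rho=\mathcal L\rho\,dt+d\mathbf w^\top\mathcal H[M^\dagger\hat{\mathbf c}]\rho,\qquad \mathbf y\,dt=\langle M^\dagger\hat{\mathbf c}+M^\top\hat{\mathbf c}^\ddagger\rangle dt+d\mathbf w. \tag{1}$$

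Here $d\mathbf w$ is a vector of Wiener increments, and $\mathcal H[\hat A]\rho=\hat A\rho+\rho\hat A^\dagger-\langle\hat A+\hat A^\dagger\rangle\rho$ for each component. The M-rep $M$ is an $L\times2L$ matrix such that $MM^\dagger$ is diagonal with entries in $[0,1]$. These entries are the efficiencies.

### B. Linear detectors

Memory turns constant matrices into rational functions of the Laplace variable $s$. For such a matrix we write

$$\bar F(s)=F(s^*)^*,\qquad F^\flat(s)=F(-s)^\top,\qquad F^\sim=\bar F^\flat .$$

Thus $F^\sim=F^\dagger$ on the axis $s=i\omega$. We call $F$ *real* if $\bar F=F$, and *stable* if it has no poles in $\operatorname{Re}s\ge0$ or at infinity. Matrix inequalities and the norm $\|F\|_\infty$ refer to the axis. Rank means rank at generic $s$, and $\deg F$ is the McMillan degree (Appendix A).

An *$m$-mode linear detector* has $P$ input fields $\hat{\mathbf e}=(\hat{\mathbf b};\hat{\mathbf v})$, with $\hat{\mathbf v}$ in the vacuum. They undergo any static Bogoliubov transformation and couple linearly to $m$ bosonic modes with any quadratic Hamiltonian. One quadrature of each output is measured, giving $P$ currents

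$$\hat{\mathbf z}=Z\hat{\mathbf e}+\bar Z\hat{\mathbf e}^\ddagger .$$

We use only the following properties of $Z$:

$$\deg(Z,\bar Z)\le2m,\qquad ZZ^\sim=\bar Z\bar Z^\sim,\qquad Z(\infty)\text{ is finite and invertible}. \tag{2}$$

The first holds because there are $2m$ internal quadratures. The second says that the currents commute. For the third, $(Z,\bar Z)(\infty)$ has full row rank because a Bogoliubov transformation is invertible. Its Gram matrix is $2Z(\infty)Z(\infty)^\dagger$ by the second property.

Finally, electronics produces the current $\hat{\mathbf y}=F\hat{\mathbf z}$. Here $F$ is any real rational matrix for which $W=FZ$ is stable.

This model covers the usual resources:

- Broadband squeezed or thermal ancillas are prepared by the static transformation.
- A loss is an output that $F$ ignores.
- Electronic noise is the filtered current of an uncoupled vacuum input. We do not count such noise generators as homodyne detectors.
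- Linear feedback of the currents by displacement only changes $F$. The optical part may therefore be unstable, provided that feedback stabilizes it.

### C. Measurement statistics

With a vacuum signal, the spectrum of $\hat{\mathbf y}$ is $WW^\sim$, which is real by Eq. (2). Applying Lemma 3 of Appendix A to $W^\top$ gives $W=\Theta W_0$, where $\Theta$ is real and stable, $W_0$ is stable, and $W_0W_0^\sim=I$. The lemma also shows that $W_0$ is a real rational matrix times $W$. Hence $\hat{\mathbf y}$ is a causally filtered version of a current of the same device with white vacuum noise. From now on we normalize $WW^\sim=I$. The filter $\Theta$ can be restored at the end.

Write $W=(N,N')$, where $N$ acts on the signal. For a real test function $\mathbf f$, normal ordering and averaging over the ancillas give

$$\Big\langle e^{\,i\int\mathbf f^\top\hat{\mathbf y}\,dt}\Big\rangle_{\mathbf v}=\;:\!e^{\,i\int\mathbf f^\top(N\hat{\mathbf b}+\bar N\hat{\mathbf b}^\ddagger)dt}\!:\,e^{-\|\mathbf f\|^2/2}. \tag{3}$$

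So $N$ determines the measurement performed on the signal during every time interval. Detectors with the same $N$ give the same records, in law, and the same conditional states for every source. For a coherent signal of amplitude $\boldsymbol\beta(t)$, Eq. (3) gives $\mathbf y\,dt=2\operatorname{Re}(N\boldsymbol\beta)dt+d\mathbf w$.

## III. The M- and U-representations with Memory

### A. Definitions

We call $N$ the M-rep of the detector. Without memory, $N=M^\dagger$. The response to the signal quadratures $(\hat{\mathbf b}+\hat{\mathbf b}^\ddagger;\,-i\hat{\mathbf b}+i\hat{\mathbf b}^\ddagger)$ is the real matrix

$$V=\frac1{\sqrt2}(N,\bar N)\,\Omega,\qquad \Omega=\frac1{\sqrt2}\begin{pmatrix}I&iI\\ I&-iI\end{pmatrix}.$$

Conversely, a real $V=(V_1,V_2)$ corresponds to $N=V_1-iV_2$. The U-rep is

$$U=V^\sim V=\frac12\,\Omega^\dagger\begin{pmatrix}H&\bar Y\\ Y&\bar H\end{pmatrix}\Omega,\qquad H=N^\sim N,\quad Y=N^\flat N. \tag{4}$$

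For constant $N$ this is the matrix of Refs. [3,4], whose $\mathsf Y$ is the complex conjugate of ours. We do not require $H$ to be diagonal. The monitoring is *efficient* if $H=I$.

Let

$$\mathfrak Y=\{Y\text{ rational},\ L\times L:\ Y^\flat=Y,\ \|Y\|_\infty\le1\}.$$

For $Y\in\mathfrak Y$, let $U_Y$ be the matrix (4) with $H=I$. It is real and nonnegative, since $\bar Y=Y^\sim$, and its rank is

$$r(Y)=L+\operatorname{rank}(I-Y^\sim Y)\le2L .$$

### B. Necessary conditions

The first lemma shows that every detector is dominated by an efficient monitoring whose degree is limited by the number of modes.

**Lemma 1.** *The M-rep of an $m$-mode linear detector satisfies $\|N\|_\infty\le1$. Moreover, $U\le U_{Y_*}$ for some $Y_*\in\mathfrak Y$ with $\deg Y_*\le2m$.*

*Proof.* The first claim follows from $WW^\sim=I$. For the second, put $\mathcal Y=\bar Z^{-1}Z$. Equation (2) gives $\mathcal Y\mathcal Y^\sim=I$. Hence $\mathcal Y^\sim=Z^{-1}\bar Z=\bar{\mathcal Y}$, that is, $\mathcal Y^\flat=\mathcal Y$.

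Write $(Z,\bar Z)=(Z_0,\bar Z_0)+C(s-A)^{-1}(B_1,B_2)$, with $A$ of size at most $2m$. Solving $\bar Z\mathcal Y=Z$ gives

$$\mathcal Y=\bar Z_0^{-1}Z_0+\bar Z_0^{-1}C\big(s-A+B_2\bar Z_0^{-1}C\big)^{-1}\big(B_1-B_2\bar Z_0^{-1}Z_0\big),$$

so $\deg\mathcal Y\le2m$.

Since $F$ is real, $(W,\bar W)=F(Z,\bar Z)=\bar W(\mathcal Y,I)$. Also $\bar W\bar W^\sim=I$, so $\bar W^\sim\bar W\le I$. Therefore

$$(W,\bar W)^\sim(W,\bar W)\le\begin{pmatrix}I&\mathcal Y^\sim\\ \mathcal Y&I\end{pmatrix}.$$

Keeping only the signal rows and columns gives $U\le U_{Y_*}$, where $Y_*$ is the upper left $L\times L$ block of $\mathcal Y$. This block lies in $\mathfrak Y$ and has degree at most $2m$. ∎

### C. The minimum-phase monitoring

A matrix $Y\in\mathfrak Y$ has poles in both half-planes, so it is not itself a causal response. The next lemma finds a causal M-rep for it, with half its degree.

**Lemma 2.** *For every $Y\in\mathfrak Y$ there is a stable $r(Y)\times L$ matrix $N_Y$ such that*

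$$N_Y^\sim N_Y=I,\qquad N_Y^\flat N_Y=Y,\qquad\deg N_Y=\tfrac12\deg Y .$$

*Every stable $N$ with $U\le U_Y$ has the form $N=KN_Y$, with $K$ real, stable and $\|K\|_\infty\le1$.*

*Proof.* Let $V_Y$ be the minimum-phase factor of $U_Y$ given by Lemma 3, and let $N_Y$ be the corresponding complex matrix. The first two identities are the blocks of $V_Y^\sim V_Y=U_Y$. The last statement is the second part of Lemma 3.

It remains to find the degree. Let $\Xi$ be a right inverse of $V_Y$ that is analytic in $\operatorname{Re}s>0$. Then $V_Y=\Xi^\sim U_Y$, and Eq. (4) gives

$$N_Y=\Xi_1+\Xi_2Y,\qquad(\Xi_1,\Xi_2)=\Xi^\sim\Omega^\dagger/\sqrt2 .$$

Both $\Xi_1$ and $\Xi_2$ are analytic in $\operatorname{Re}s<0$. The local degrees (Appendix A) therefore satisfy $\delta(N_Y,\lambda)\le\delta(Y,\lambda)$ for $\operatorname{Re}\lambda<0$. The reverse inequality follows from $Y=N_Y^\flat N_Y$, since $N_Y^\flat$ is analytic there.

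All poles of $N_Y$ lie in this half-plane. The matrix $Y$ has no poles on the axis or at infinity, and $Y^\flat=Y$ gives $\delta(Y,\lambda)=\delta(Y,-\lambda)$. Summing over $\lambda$ proves the claim. ∎

We call $N_Y$ the minimum-phase monitoring of $Y$. It is unique up to a constant orthogonal transformation of the currents.

The relation $N=KN_Y$ has a direct meaning. Pass the currents of $N_Y$ through the causal filter $K$, and add independent Gaussian noise of spectrum $I-KK^\sim$. The result has response $N$ and white vacuum noise. By Eq. (3), it realizes $N$ in real time.

## IV. The Block Representation

### A. Completeness without memory

The lossless part of the B-rep of Ref. [4] is

$$D_{\mathsf B}=\begin{pmatrix}\sqrt Q\\ i\sqrt{I-Q}\end{pmatrix}S. \tag{5}$$

The unitary $S$ is an $L$-port interferometer [13]. The matrix $Q=\operatorname{diag}(\theta_k)$, with $\theta_k\in[0,1]$, describes $L$ beam splitters that divide each beam between two quadratures. The conjecture of Ref. [4] is the following statement.

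**Theorem 1.** *Let $M$ be $L\times2L$, with $MM^\dagger=H$ diagonal and $H\le I$. Then there are $S$, $Q$ and a real orthogonal $O$ such that*

$$M=\sqrt H\,S^\dagger\big(\sqrt Q,\,-i\sqrt{I-Q}\big)\,O .$$

*Proof.* The rows of $M$ are orthogonal. Normalize the nonzero ones, and replace the zero ones by further orthonormal vectors. This gives $M=\sqrt HD^\dagger$ with $D^\dagger D=I$.

The matrix $D^\top D$ is a complex symmetric contraction. By the Autonne–Takagi factorization [14], $D^\top D=S^\top\Sigma S$, with $S$ unitary and $\Sigma$ diagonal with entries in $[0,1]$.

Write $DS^\dagger=R_1+iR_2$ with $R_1,R_2$ real. Then

$$(R_1+iR_2)^\dagger(R_1+iR_2)=I,\qquad (R_1+iR_2)^\top(R_1+iR_2)=\Sigma .$$

Put $Q=(I+\Sigma)/2$. The real and imaginary parts of these equations give

$$R_1^\top R_1=Q,\qquad R_2^\top R_2=I-Q,\qquad R_1^\top R_2=0 .$$

The square matrix $(R_1,R_2)$ thus has orthogonal columns, and equals $O^\top\operatorname{diag}(\sqrt Q,\sqrt{I-Q})$ for some orthogonal $O$. Hence $D=O^\top D_{\mathsf B}$, as required. ∎

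### B. Definition with memory

We add one block between the beam splitters and the detectors. It is a chain of empty one-sided cavities, with transfer functions

$$G_k(s)=I-\frac{\mathbf g_k\mathbf g_k^\dagger}{s+|\mathbf g_k|^2/2+i\Delta_k},\qquad \mathbf g_k\in\mathbb C^{2L}. \tag{6}$$

Cavity $k$ has detuning $\Delta_k$ and damping rate $|\mathbf g_k|^2$. Static interferometers route the superposition $\mathbf g_k/|\mathbf g_k|$ of the beams to it and back. A *B-rep with $n$ cavities* is

$$N_{\mathsf B}=G_n\cdots G_1D_{\mathsf B},$$

followed by $2L$ homodyne detectors.

Its quantum trajectories follow from the theory of cascaded systems [15]. Let $\hat a_k$ be the cavity modes, and put $\hat{\boldsymbol\ell}_0=D_{\mathsf B}\hat{\mathbf c}$ and $\hat{\boldsymbol\ell}_k=\mathbf g_k\hat a_k$. The joint state of the system and cavities obeys Eq. (1) with $M^\dagger\hat{\mathbf c}$, and the Lindblad operators, replaced by $\sum_{k\ge0}\hat{\boldsymbol\ell}_k$. The Hamiltonian acquires the terms

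$$\sum_k\Delta_k\hat a_k^\dagger\hat a_k+\frac1{2i}\sum_{j>k\ge0}\big(\hat{\boldsymbol\ell}_j^\dagger\hat{\boldsymbol\ell}_k-\hat{\boldsymbol\ell}_k^\dagger\hat{\boldsymbol\ell}_j\big).$$

### C. Completeness and minimality with memory

**Theorem 2.**

*(a) A stable rational $N$ is the M-rep of a linear detector if and only if $\|N\|_\infty\le1$.*

*(b) The least number of modes in any linear detector with M-rep $N$ is*

$$\mu(N)=\min\big\{\tfrac12\deg Y_*:\ Y_*\in\mathfrak Y,\ U\le U_{Y_*}\big\}. \tag{7}$$

*It is attained by a B-rep with $\mu(N)$ cavities, followed by a causal filter and classical noise. In particular, every $m$-mode linear detector can be replaced by a B-rep with at most $m$ cavities.*

*(c) If $N$ is efficient and $Y=N^\flat N$, then $\mu(N)=\frac12\deg Y$, and the least number of homodyne detectors is $r(Y)$. One passive device attains both minima. Every $Y\in\mathfrak Y$ occurs.*

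*Proof.* Lemma 1 gives the necessity in (a), and shows that at least $\mu(N)$ modes are needed.

Now let $\|N\|_\infty\le1$. Then $Y=N^\flat N$ lies in $\mathfrak Y$, and $U\le U_Y$ because $H\le I$. So the set in Eq. (7) is not empty. Let $Y_*$ attain the minimum $n=\mu(N)$.

By Lemma 2, $N=KN_{Y_*}$ with $\deg N_{Y_*}=n$. By Lemma 4 of Appendix B,

$$N_{Y_*}=G_n\cdots G_1D, \tag{8}$$

with $D$ a constant isometry and $\mathbf g_k\in\mathbb C^{r(Y_*)}$. Completing $D$ to a unitary gives a passive device with $n$ cavities and $r(Y_*)$ homodyne detectors.

To bring it to block form, pad $D$ and the $\mathbf g_k$ with zeros to $2L$ rows, and pad $K$ with zero columns. The proof of Theorem 1 gives $D=O^\top D_{\mathsf B}$. Replacing each $\mathbf g_k$ by $O\mathbf g_k$ moves $O^\top$ to the left of the chain, so $N=(KO^\top)N_{\mathsf B}$. This proves (a) and (b).

For (c), suppose that $U_Y\le U_{Y_*}$. By Eq. (4), $\Omega(U_{Y_*}-U_Y)\Omega^\dagger$ is nonnegative and has zero diagonal blocks. It therefore vanishes, so $Y_*=Y$ and $\mu(N)=\frac12\deg Y$.

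If the current is formed from $h$ homodyne detectors, then $V$ factors through a matrix with $h$ rows. Hence $h\ge\operatorname{rank}U_Y=r(Y)$. The device (8) attains both bounds, and $N_Y$ realizes any given $Y\in\mathfrak Y$. ∎

Lemma 2 and part (c) give a parameterization without redundancy. The minimum-phase efficient monitorings, modulo constant orthogonal mixing of the currents, correspond one-to-one to the members of $\mathfrak Y$. Every other monitoring is obtained from one of them by causal post-processing.

For $L=1$ and $|Y|=1$, part (c) gives one homodyne detector and the cavity count of Purdue and Chen [7]. It shows in addition that active elements cannot lower that count.

### D. Trading efficiency for memory

With too few modes, a monitoring can still be realized at reduced efficiency. We say that a detector realizes $Y$ *with efficiency $\eta$* if its M-rep is $\sqrt\eta\,N_Y$.

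Write $Y=Y_++Y_+^\flat$ with $Y_+$ stable, and let $k(t)$, $t>0$, be the impulse response of $Y_+$. The Hankel singular values $\sigma_1\ge\sigma_2\ge\cdots$ of $Y$ are the singular values of the integral operator with kernel $k(t+t')$ on $L^2(0,\infty)$. Exactly $\frac12\deg Y$ of them are nonzero.

**Corollary.** *The supremum of the efficiencies with which $m$-mode linear detectors realize $Y$ is $1/(1+\epsilon_m)$, where*

$$\epsilon_m=\inf\big\{\|Y-Y'\|_\infty:\ Y'^\flat=Y',\ \deg Y'\le2m\big\}.$$

*Moreover,*

$$\sigma_{m+1}\le\epsilon_m\le2\sum_{k>m}\sigma_k .$$

*Proof.* By Eq. (4), $\eta U_Y\le U_{Y_*}$ is equivalent to $\|Y_*-\eta Y\|_\infty\le1-\eta$. This inequality already implies $\|Y_*\|_\infty\le1$. Putting $Y'=Y_*/\eta$ in Theorem 2(b) gives the first claim.

The Hankel operator of $Y'$ has rank at most $m$, and that of $Y-Y'$ has norm at most $\|Y-Y'\|_\infty$. This gives the lower bound.

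Glover [16] proved that there is a stable $Y_+'$ of degree at most $m$ with $\|Y_+-Y_+'\|_\infty\le\sum_{k>m}\sigma_k$. Taking $Y'=Y_+'+Y_+'^\flat$ gives the upper bound. ∎

### E. Example: a parametric amplifier without a pump

Let $L=1$. Send the signal through a degenerate parametric amplifier with half-width $\kappa$ and pump parameter $0<\chi<\kappa$, and then perform dual-homodyne detection. The two quadrature gains are

$$u_\pm=\frac{s-\kappa\mp\chi}{s+\kappa\mp\chi}.$$

The currents have vacuum spectra $(1+|u_\pm|^2)/2=|\Theta_\pm|^2$, where $\Theta_\pm=(s+\Gamma)/(s+\kappa\mp\chi)$ and $\Gamma^2=\kappa^2+\chi^2$. After dividing by $\Theta_\pm$, and choosing the sign of the second current, we find

$$N=\frac1{\sqrt2\,(s+\Gamma)}\begin{pmatrix}s-\kappa-\chi\\ i(s-\kappa+\chi)\end{pmatrix},\qquad H=1,\qquad Y=\frac{2\kappa\chi}{\Gamma^2-s^2}.$$

Thus one cavity and two detectors are necessary and sufficient. Explicitly, $N=G_1D_{\mathsf B}$ with $S=1$, $\theta=1/2$, $\Delta_1=0$ and

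$$\mathbf g_1=\frac1{\sqrt{2(\Gamma+\kappa)}}\begin{pmatrix}\Gamma+\kappa+\chi\\ i(\Gamma+\kappa-\chi)\end{pmatrix},\qquad|\mathbf g_1|^2=2\Gamma .$$

An empty resonant cavity and the electronic filters $\Theta_\pm$ therefore reproduce the amplified currents exactly.

On the axis, $Y$ ranges from $0$ to $2\kappa\chi/\Gamma^2$, so $\epsilon_0=\kappa\chi/\Gamma^2$. Without the cavity, the best efficiency tends to $2/3$ as the amplifier approaches threshold.

## V. Time-dependent and Adaptive Detectors

### A. Removing the active elements

We now let the detector start at $t=0$, with its $m$ modes in any Gaussian state independent of the inputs. Its parameters may depend on time, on classical random variables and on its own record. They are updated from the record at a fixed discrete set of times, and are bounded and continuous between updates. Past currents commute with the modes and with future inputs, so they can be treated as numbers.

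By Eq. (2), the instantaneous response $Z_0$ has $Z_0Z_0^\dagger$ real and invertible. Hence $Z_0=(Z_0Z_0^\dagger)^{1/2}\mathcal S$ with $\mathcal S$ unitary. We remove the real factor by rescaling the currents.

Let $d\hat{\mathbf x}_1,d\hat{\mathbf x}_2$ be the quadratures of $\mathcal S\hat{\mathbf e}\,dt$, and let $\hat{\mathbf X}$ be the $2m$ internal quadratures. They satisfy

$$[d\hat{\mathbf x}_1,d\hat{\mathbf x}_2^\top]=2iI\,dt,\qquad[\hat{\mathbf X},\hat{\mathbf X}^\top]=2iJ,\qquad J=\begin{pmatrix}0&I\\-I&0\end{pmatrix}.$$

The Heisenberg equations for the modes and the integrated currents have the form

$$d\hat{\mathbf X}=(A\hat{\mathbf X}+\mathbf f)dt+B_1d\hat{\mathbf x}_1+B_2d\hat{\mathbf x}_2,\qquad d\hat{\mathbf z}=(C\hat{\mathbf X}+\mathbf h)dt+d\hat{\mathbf x}_1. \tag{9}$$

All coefficients are real, and $\mathbf f,\mathbf h$ describe displacements. The commutator $[\hat{\mathbf X},\hat{\mathbf z}^\top]=0$ is preserved only if $B_2=JC^\top$. Preservation of $[\hat{\mathbf X},\hat{\mathbf X}^\top]$ then gives

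$$A_0J+JA_0^\top=0,\qquad A_0=A-B_1C. \tag{10}$$

**Theorem 3.** *The current of any such detector can be produced in real time by $m$ empty cavities with tunable passive couplings, initially in the vacuum, together with the interferometer $\mathcal S$, $P$ homodyne detectors and a classical processor.*

The idea is to follow the frame in which the modes, conditioned on the record and assuming a vacuum signal, stay in the vacuum. It combines the quantum Kalman filter [17] with the known effect of feedback on coupling operators [1].

*Proof.* By Williamson's theorem, the initial covariance is at least $T_0T_0^\top$ for some symplectic $T_0$. We may therefore write $\hat{\mathbf X}(0)=\boldsymbol\xi(0)+T_0\tilde{\mathbf X}(0)$, with $\boldsymbol\xi(0)$ a classical Gaussian vector and $\tilde{\mathbf X}(0)$ in the vacuum.

Define $T(t)$ by $T(0)=T_0$ and

$$\dot T=A_0T-\tfrac12T\Lambda,\qquad\Lambda=E^\top E-JE^\top EJ^\top,\qquad E=CT .$$

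The matrix $\Lambda$ is symmetric and anticommutes with $J$. With Eq. (10), this shows that $TJT^\top=J$ is preserved. In particular, $TJE^\top=JC^\top$. It follows that

$$\frac d{dt}\operatorname{tr}TT^\top\le2\|A_0\|\operatorname{tr}TT^\top+\operatorname{tr}C^\top C,$$

so $T$ exists for all time.

Write $E=(E_1,E_2)$ and $g=E_1-iE_2$. Take the passive system

$$\dot{\hat{\mathbf a}}=-\tfrac12g^\dagger g\,\hat{\mathbf a}-g^\dagger\mathcal S\hat{\mathbf e},\qquad\hat{\mathbf e}_{\rm out}=g\hat{\mathbf a}+\mathcal S\hat{\mathbf e}, \tag{11}$$

and measure $\hat{\mathbf e}_{\rm out}+\hat{\mathbf e}_{\rm out}^\ddagger$. In quadratures,

$$d\tilde{\mathbf X}=-\tfrac12(E^\top E+JE^\top EJ^\top)\tilde{\mathbf X}dt-E^\top d\hat{\mathbf x}_1+JE^\top d\hat{\mathbf x}_2,\qquad d\tilde{\mathbf z}=E\tilde{\mathbf X}dt+d\hat{\mathbf x}_1 .$$

Let the classical processor compute

$$d\boldsymbol\xi=(A\boldsymbol\xi+\mathbf f)dt+(B_1+TE^\top)d\tilde{\mathbf z},\qquad d\hat{\mathbf z}=d\tilde{\mathbf z}+(C\boldsymbol\xi+\mathbf h)dt .$$

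Set $\hat{\mathbf X}=\boldsymbol\xi+T\tilde{\mathbf X}$. The second equation in (9) is immediate. In $d\hat{\mathbf X}$, the coefficient of $d\hat{\mathbf x}_1$ is $B_1$, and that of $d\hat{\mathbf x}_2$ is $TJE^\top=B_2$. The coefficient of $\tilde{\mathbf X}dt$ is

$$(B_1+TE^\top)E+A_0T-TE^\top E=AT .$$

So Eq. (9) holds with the correct initial state, and $\hat{\mathbf z}$ is the original current. The processor knows $\hat{\mathbf z}$ at each update time, so it can make the same adaptive choices. ∎

### B. A bound for all adaptive detectors

**Theorem 4.** *Let $Y\in\mathfrak Y$. Suppose that an $m$-mode detector of Sec. V A reproduces the statistics of $\sqrt\eta\,N_Y$ for all signals emitted after $t=0$. Its complete record may be processed in any way, including nonlinearly and noncausally. Then*

$$\eta\le\frac1{1+\sigma_{m+1}} .$$

*In particular, unit efficiency requires $m\ge\frac12\deg Y$.*

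*Proof.* By Theorem 3 we may take the detector to be (11). We include its classical random variables in the record.

Send in a coherent signal $\boldsymbol\beta\in L^2((0,\infty),\mathbb C^L)$. A passive network maps products of coherent states to products of coherent states. Hence $d\tilde{\mathbf z}=2\operatorname{Re}(\tilde N\boldsymbol\beta)dt+d\mathbf w$, where

$$\tilde N\boldsymbol\beta=g\boldsymbol\alpha+\mathcal S_1\boldsymbol\beta,\qquad\dot{\boldsymbol\alpha}=-\tfrac12g^\dagger g\boldsymbol\alpha-g^\dagger\mathcal S_1\boldsymbol\beta,\qquad\boldsymbol\alpha(0)=0 .$$

Here $\mathcal S_1$ consists of the first $L$ columns of $\mathcal S$. For each record, $\tilde N$ is a causal linear map. It is a contraction, because $\frac d{dt}|\boldsymbol\alpha|^2+|\tilde N\boldsymbol\beta|^2=|\boldsymbol\beta|^2$.

Put $\tilde q_{\boldsymbol\beta}=\|2\operatorname{Re}\tilde N\boldsymbol\beta\|^2\le4\|\boldsymbol\beta\|^2$. By Girsanov's theorem, the likelihood of the record relative to a vacuum signal is

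$$\ell_{\boldsymbol\beta}=\exp\Big[\int2\operatorname{Re}(\tilde N\boldsymbol\beta)^\top d\tilde{\mathbf z}-\tfrac12\tilde q_{\boldsymbol\beta}\Big].$$

For real $\lambda$, the Bhattacharyya overlap between the laws of the record for the signals $\pm\lambda\boldsymbol\beta$ is thus

$$\mathrm E_0\sqrt{\ell_{\lambda\boldsymbol\beta}\,\ell_{-\lambda\boldsymbol\beta}}=\mathrm E_0\,e^{-\lambda^2\tilde q_{\boldsymbol\beta}/2},$$

where $\mathrm E_0$ is the average for a vacuum signal. For the target monitoring, the overlap is $e^{-\lambda^2q_{\boldsymbol\beta}/2}$, with $q_{\boldsymbol\beta}=\eta\|2\operatorname{Re}N_Y\boldsymbol\beta\|^2$.

Processing cannot decrease the overlap, so $\mathrm E_0\,e^{\lambda^2(q_{\boldsymbol\beta}-\tilde q_{\boldsymbol\beta})/2}\le1$ for every $\lambda$. Letting $\lambda\to\infty$ gives $\tilde q_{\boldsymbol\beta}\ge q_{\boldsymbol\beta}$ almost surely. Both sides are continuous in $\boldsymbol\beta$. Using a countable dense set, we can therefore fix one record for which the inequality holds for all $\boldsymbol\beta$.

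For this record, define the symmetric bilinear forms

$$\tilde{\mathcal B}(\boldsymbol\beta',\boldsymbol\beta)=\int(\tilde N\boldsymbol\beta')^\top(\tilde N\boldsymbol\beta)\,dt,\qquad\mathcal B(\boldsymbol\beta',\boldsymbol\beta)=\int\boldsymbol\beta'^\top(Y\boldsymbol\beta)\,dt .$$

Then

$$\tilde q_{\boldsymbol\beta}\le2\|\boldsymbol\beta\|^2+2\operatorname{Re}\tilde{\mathcal B}(\boldsymbol\beta,\boldsymbol\beta),\qquad q_{\boldsymbol\beta}=2\eta\|\boldsymbol\beta\|^2+2\eta\operatorname{Re}\mathcal B(\boldsymbol\beta,\boldsymbol\beta).$$

Varying the phase of $\boldsymbol\beta$ gives $|(\eta\mathcal B-\tilde{\mathcal B})(\boldsymbol\beta,\boldsymbol\beta)|\le(1-\eta)\|\boldsymbol\beta\|^2$. Polarization and the parallelogram law then give

$$\|\eta\mathcal B-\tilde{\mathcal B}\|\le1-\eta. \tag{12}$$

Now restrict $\boldsymbol\beta$ to times before $\tau$ and $\boldsymbol\beta'$ to times after $\tau$. By causality, $\tilde N\boldsymbol\beta'$ vanishes before $\tau$. After $\tau$, $\tilde N\boldsymbol\beta$ depends linearly on $\boldsymbol\alpha(\tau)\in\mathbb C^m$ alone. So the restriction of $\tilde{\mathcal B}$ has rank at most $m$.

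The restriction of $\mathcal B$ has kernel $k(t-t')$, with $0<t'<\tau<t$. It is a truncation of the Hankel operator of $Y$, and converges to it in norm as $\tau\to\infty$. Equation (12) therefore gives $\eta\sigma_{m+1}\le1-\eta$. ∎

## VI. Concluding Remarks

### A. Summary of key results

The B-rep of Chia and Wiseman is complete for every $L$. With a chain of empty cavities added, it is complete for all time-independent linear detectors with finitely many modes. It never needs more modes than the detector it replaces.

An efficient monitoring needs exactly $\frac12\deg Y$ cavities and $r(Y)$ homodyne detectors. Amplification, squeezing, time dependence and adaptivity cannot reduce the number of modes. For time-independent detectors with fewer modes, the best efficiency is given by a rational approximation problem. For adaptive detectors it is bounded by a Hankel singular value.

### B. Future prospects

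Our replacements use lossless cavities and ideal homodyne detectors. Amplifiers remain useful for overcoming imperfect ones, and the best design under a loss budget is a separate problem.

For a general inefficient monitoring, Eq. (7) is exact but is not a closed formula. We have also not determined whether adaptive detectors can beat the efficiency $1/(1+\epsilon_m)$ when $\epsilon_m>\sigma_{m+1}$. Delay lines, which have infinitely many modes, and non-Gaussian elements such as photon counters lie outside our model.

## Appendix A: Rational Matrices

The McMillan degree of a rational matrix $F$ that is finite at infinity is the least size of $A$ in a realization $F=D+C(s-A)^{-1}B$. It equals $\sum_\lambda\delta(F,\lambda)$. The local degree $\delta(F,\lambda)$ is the rank of the block Hankel matrix formed from the coefficients of the negative powers in the Laurent series at $\lambda$. It cannot increase when $F$ is multiplied by, or added to, a matrix analytic at $\lambda$. Also $\delta(F^\flat,\lambda)=\delta(F,-\lambda)$. These facts are standard [18].

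We use Youla's factorization theorem [19]. Let $U=U^\sim\ge0$ be real and rational, of rank $r$. Then $U=V_o^\sim V_o$, where $V_o$ is real and rational, has $r$ rows, and is analytic in $\operatorname{Re}s>0$ together with a right inverse $\Xi$. This *minimum-phase factor* is unique up to a constant orthogonal matrix on the left. Replacing $\Xi$ by $(\Xi+\bar\Xi)/2$, we may take $\Xi$ real.

The following consequence is well known.

**Lemma 3.** *If $U$ is bounded on the axis, then $V_o$ is stable. If $V$ is stable and $V^\sim V\le U$, then $V=KV_o$, where $K=V\Xi$ is stable and $K^\sim K\le I$. The matrix $K$ is real when $V$ is real, and $K^\sim K=I$ when $V^\sim V=U$.*

*Proof.* A rational matrix that is analytic in $\operatorname{Re}s>0$ and bounded on the axis is stable. This applies to $V_o$.

On the axis, $\ker V_o\subseteq\ker V$. Since $I-\Xi V_o$ maps into $\ker V_o$, we have $V=V\Xi V_o$. Finally, $K^\sim K=\Xi^\sim V^\sim V\Xi\le\Xi^\sim U\Xi=I$, with equality if $V^\sim V=U$. So $K$ is bounded on the axis and analytic to its right, and is therefore stable. ∎

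## Appendix B: The Cavity Chain

The next lemma is a form of the Blaschke–Potapov factorization, known in quantum optics as the cascade realization of passive systems [20]. We include a proof for the rectangular case used in Eq. (8).

**Lemma 4.** *If $N$ is stable, $N^\sim N=I$ and $\deg N=n$, then $N=G_n\cdots G_1D$, with $D^\dagger D=I$ and $G_k$ of the form (6).*

*Proof.* Take a minimal realization $N=D+C(s-A)^{-1}B$. Its observability Gramian is positive definite, so we can choose coordinates in which $A+A^\dagger+C^\dagger C=0$. Substituting $C^\dagger C=(s-A)+(-s-A^\dagger)$ gives

$$N^\sim N=D^\dagger D+\Phi+\Phi^\sim,\qquad\Phi=(D^\dagger C+B^\dagger)(s-A)^{-1}B .$$

The poles of $\Phi$ and $\Phi^\sim$ lie in opposite half-planes, and both vanish at infinity. Hence $D^\dagger D=I$ and $\Phi=0$. Controllability then gives $B=-C^\dagger D$.

Make $A$ lower triangular by a unitary change of coordinates, and let $\mathbf g_k$ be the columns of $C$. The relation $A+A^\dagger=-C^\dagger C$ gives $A_{kk}=-\frac12|\mathbf g_k|^2-i\Delta_k$, with $\Delta_k$ real, and $A_{jk}=-\mathbf g_j^\dagger\mathbf g_k$ for $j>k$. For an input $\mathbf b$, the state equations become

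$$\dot a_k=-\big(\tfrac12|\mathbf g_k|^2+i\Delta_k\big)a_k-\mathbf g_k^\dagger\mathbf d_{k-1},\qquad\mathbf d_k=\mathbf d_{k-1}+\mathbf g_ka_k,\qquad\mathbf d_0=D\mathbf b .$$

The output is $\mathbf d_n$, and $\mathbf d_k=G_k\mathbf d_{k-1}$. ∎
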